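# Noise-Induced Global Oscillations in a Microscopic Surface Reaction Model: A Proof for Lattices of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak internal noise produces macroscopic oscillations in the lattice gas model of Kortlüke, Kuzovkov and von Niessen for CO oxidation on Pt(110). If the nucleation rate $\gamma$ is small and the CO diffusion rate is large but finite, a clean surface runs through any prescribed number of cycles. The coverage of the non-reconstructed phase swings from below 0.05 to above 0.83, in step over the whole lattice. The diffusion rate required does not depend on the lattice size, which may be infinite. Every cycle takes a time at most of order $\gamma^{-1/3}$, and the first takes exactly this order. The cycle cannot persist if $\gamma$ exceeds $1/18$ of the phase propagation rate. No mean field closure is used.

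---

Stochastic resonance (SR) is a response of a non-linear system that is strongest at a non-zero level of noise [1,2]. It was first discussed for periodically driven systems and later for autonomous ones [3]. Noise-induced periodicity has been proved for several systems with mean field coupling [4,5]. On lattices, rigorous oscillations have been obtained for specially constructed spin dynamics [6] and for a dissipative Ising chain at low temperature [7].

Kortlüke, Kuzovkov and von Niessen [8] found a microscopic example of SR in an extension of the Ziff–Gulari–Barshad model [9]. In their simulations, rare nucleation of surface phases gave global oscillations on lattices of side up to $L=4096$. The model was studied further in refs. [10,11]. Salazar, Jansen and Kuzovkov [11] reached $L=8192$. Without nucleation, and at a slightly different CO pressure, they found a period that grows like the square root of the diffusion rate. To our knowledge the oscillations have not been proved for any lattice size. Extrapolation in $L$ is delicate, because synchronization in two dimensions is expected to fail beyond some crossover length [12].

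Here we derive the oscillations from the elementary steps, uniformly in $L$. Fast stirring limits are a standard tool for reacting lattice gases, including catalytic ones [13]. Hybrid models with one infinitely mobile and one immobile reactant have been simulated [14], and annihilation has been treated in hydrodynamic limits [15]. The additional difficulty here is that the surface must remain homogeneous through repeated changes between a mobile CO layer and an immobile, correlated O layer.

We use the model of ref. [8] on a periodic square lattice of side $L$, or on $\mathbb Z^2$ ($L=\infty$). A site $x$ carries CO ($\eta_x=1$), is vacant ($\eta_x=0$), or carries O ($\eta_x=-1$). The indicators of these states are $a_x,v_x,o_x$. The site belongs to the reconstructed phase $\alpha$ ($\sigma_x=0$) or the non-reconstructed phase $\beta$ ($\sigma_x=1$). Two-site rates are divided by the coordination number 4, which gives the following steps.

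- CO adsorbs on a vacant site at rate $y=0.51$ and desorbs at rate $k=0.1$.
- O$_2$ fills a vacant bond $e$ at rate $(1-y)s_e/2$. Here $s_e=1/2,\ 1/\sqrt2,\ 1$ for an $\alpha\alpha$, $\alpha\beta$, $\beta\beta$ bond.
- CO hops to each neighbor free of CO at rate $D/4$. If it lands on O, both disappear.
- An $\alpha\beta$ bond is updated at rate $V/4$. It becomes $\beta\beta$ if it carries CO and $\alpha\alpha$ otherwise.
- Each site changes its phase at the nucleation rate $\gamma$.

We fix $0<V\le1$, which includes the value $V=1$ of ref. [8]. The initial state is the clean surface, vacant and entirely $\alpha$. Let $\Theta_\beta(W,t)$ be the $\beta$ coverage of a square window $W$, and let $b(t)=E\sigma_0(t)$ be its mean.

**Theorem.** *There are constants $C,\gamma_0>0$, depending only on $V$, with the following properties.*

*(a) Given $\gamma$, $T$ and $\varepsilon>0$, there are $D_0$ and $r_0$ such that*
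$$E|\Theta_\beta(W,t)-b(t)|\le\varepsilon\qquad(t\le T)$$
*for all $D\ge D_0$, all $r_0\le L\le\infty$ and every window $W$ of side at least $r_0$.*

*(b) Given $0<\gamma\le\gamma_0$ and $N$, there are $D_0$ and $L_0$ such that for all $D\ge D_0$ and $L_0\le L\le\infty$ there exist times $0=t_0<t_1<\dots<t_{2N}$ with*
$$t_{j+1}-t_j\le C\gamma^{-1/3},\qquad b(t_j)>0.83\ \ (j\text{ odd}),\qquad b(t_j)<0.05\ \ (j\text{ even}).$$

*(c) For all $\gamma$, $D$ and $L$, we have $b(t)\le C\gamma t(1+t)^2$ and*
$$\frac{\gamma}{2\gamma+V}\left(1-e^{-(2\gamma+V)t}\right)\le b(t)\le\frac{\gamma+V}{2\gamma+V}.$$

The resonance follows. Fix a long observation time $T$, and let $A(\gamma)$ be the difference between the largest and smallest values of $b$ on $[T/2,T]$. By (c), $A\to0$ as $\gamma\to0$ and as $\gamma\to\infty$, uniformly in $D$ and $L$. By (b), $A>0.78$ for each $\gamma$ between a constant times $T^{-3}$ and $\gamma_0$, once $D$ and $L$ are large.

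Four points distinguish this result from the numerical ones.

(i) The lattice may be arbitrarily large compared with the diffusion length $\sqrt{DT}$. By (a), windows at any distance follow the same deterministic curve.

(ii) The bound on the cycle time does not depend on $D$, in contrast to the $\sqrt D$ law observed without nucleation [11]. By (b) and (c), $t_1$ is exactly of order $\gamma^{-1/3}$. This is the familiar time scale of nucleation and growth in two dimensions [16].

(iii) For $\gamma>V/18$, part (c) keeps $b$ above 0.05 after a transient, so the cycle cannot persist. For $V=1$ this threshold is 0.056. Ref. [8] reports oscillations up to $\gamma=0.05$ and a noise-dominated state at $\gamma=0.1$.

(iv) The constants $D_0$ and $\gamma_0$ are not explicit, so the particular value $D=100$ is not covered. We do not claim strict periodicity, or infinitely many cycles at fixed $D$.

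The mechanism is the hysteresis cycle described in refs. [8,10,11]. CO makes the $\beta$ phase grow, the $\beta$ phase favors O, O lets the $\alpha$ phase return, and the $\alpha$ phase favors CO. Lemmas 1–4 show that fast diffusion keeps the surface homogeneous. Lemma 5 excludes poisoning by O, and Lemma 6 shows that nucleation completes each phase transformation in a time of order $\gamma^{-1/3}$. We then follow the system around the cycle.

We begin with two exact equations. Put $q=E\eta_0$ and $\bar s=Es_e$. Hopping and reaction conserve $\sum\eta_x$, so
$$\dot q=ES_0,\qquad S_x=yv_x-ka_x-\tfrac12(1-y)\sum_{x'\sim x}s_{xx'}v_xv_{x'} .\tag{1}$$
The probability $\chi$ that a bond is $\alpha\beta$ is at most $2\min(b,1-b)$. There are two bonds per site, so
$$|\dot b-\gamma(1-2b)|\le V\min(b,1-b).\tag{2}$$

Each step is triggered by a Poisson clock. An O$_2$ clock has rate $(1-y)/2$ and is accepted with probability $s_e$. For nucleation, each site has two clocks of rate $\gamma$, which set it to $\alpha$ and to $\beta$. A hopping clock has rate $D/4$ and also interchanges labels attached to the two ends of its bond. Each label thus performs a simple random walk, and a CO molecule travels with its label until it is removed. All other clocks are called *slow*.

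We write $B_r$ for the disc of radius $r$ about the origin. For a function $f$ of the configuration, $\|f\|$ is the sum over $x$ of the largest change in $f$ caused by altering site $x$. Constants $c,C$ never depend on $D$, $L$ or the cutoff $K$ used below. In Lemmas 1–4 they may depend on $\gamma$ and on the time horizon $T$.

**Lemma 1.** *Run two translation invariant copies from the same state with the same clocks. Subject the second to additional translation covariant changes of $\eta$, whose total size up to time $t$ has mean $J(t)$ per site. Then*
$$E\big(|\eta_0-\eta_0'|+|\sigma_0-\sigma_0'|\big)\le CJ(t).$$
*In particular the means of $f$ differ by at most $C\|f\|J(t)$.*

*Proof.* A hopping clock maps $(1,0)$ to $(0,1)$ and $(1,-1)$ to $(0,0)$, acts likewise on their mirror images, and fixes all other pairs. This map $M$ preserves the sum and the coordinatewise order. As in ref. [17], for any two pairs $\xi,\xi'$,
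$$\sum(M\xi-M\xi')^+\le\sum\big(M(\xi\vee\xi')-M\xi'\big)=\sum(\xi-\xi')^+ .$$
Hopping therefore never increases the discrepancy. A slow clock has bounded rate, involves at most two sites, and can increase the discrepancy only if one is already present there. Gronwall's inequality gives the claim. ∎

Given a function $\theta(t)\in[0,1]$, the *reduced process* is the phase dynamics alone, in which an updated $\alpha\beta$ bond becomes $\alpha\alpha$ with probability $p=(1-\theta)^2$ and $\beta\beta$ otherwise. It is a biased voter model [18] with noise. It is a translation covariant function of its initial state and of independent clocks, so it remains spatially ergodic if it starts so.

By a *limit* we mean a limit along a sequence $D\to\infty$, $L\to\infty$, with no relation imposed between the two and with $L=\infty$ allowed. We pass freely to subsequences. By equicontinuity, $q(t)$ and the local law of $\sigma(t)$ then converge uniformly for $t\le T$. The joint local laws, integrated over time, converge to a measure $\mu_t\,dt$.

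In the next two lemmas the initial law of $\sigma$ converges to an ergodic law. The initial adsorbate consists of one species, placed independently on the sites with density $2\delta\le1/2$ and independently of $\sigma$. Constants in these two proofs may depend on $\delta$.

**Lemma 2.** *Let the initial species be CO, and suppose that the limit satisfies $q\ge\delta$ on $[0,T]$. Then on this interval the O coverage tends to zero, the phases converge to the reduced process with $\theta=q$, and*
$$\dot q=F(q,\bar s):=y(1-q)-kq-2(1-y)\bar s(1-q)^2 .\tag{3}$$

*Proof.* Modify the model by letting O desorb at rate $D/K$, so that $Eo_0\le K/D$. Let $\kappa(t)$ be the limiting mean number of O atoms per site desorbed by time $t$. By Lemma 1 the modification costs at most $C\kappa(t)$. We work with the modified process, but $q$ still denotes the limit for the original one, and $\bar s$ refers to the reduced process with $\theta=q$.

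Apart from interchanges of labels, a local function of $(a,\sigma)$ changes only through slow clocks and reactions. The mean number of these events is bounded, since each reaction consumes an O atom. Dividing the equation of motion by $D$ shows that, for almost every $t$, $\mu_t$ is stationary under the interchanges with $\sigma$ frozen. Every stationary law of the symmetric simple exclusion process on $\mathbb Z^2$ is a mixture of Bernoulli measures (ref. [19], Ch. VIII). Hence there is a random density $\rho$ such that, given $\rho$ and $\sigma$, the $a_x$ are independent with mean $\rho$. Put $m(t)=\mu_t(|\rho-q(t)|)$.

The limiting equations for functions of $\sigma$ are now those of the reduced process with $\theta$ replaced by $\rho$. On a function $f$, the two generators differ by at most $C|\rho-q|\,\|f\|$. The backward evolution of the reduced process increases $\|f\|$ by at most a factor $e^{Ct}$ (ref. [19], Ch. I). Duhamel's formula therefore gives
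$$|Ef(\sigma(t))-E_{\rm red}f(\sigma(t))|\le C\|f\|\int_0^tm .\tag{4}$$
Apply this to $f=|\text{box average of }s_e-\bar s|$, whose norm is bounded uniformly in the box. By ergodicity of the reduced process, the spatial average of $s_e$ differs from $\bar s$ by at most $C\int_0^tm$ in the mean.

Next, the hopping current across a bond is $(D/4)(a_x-a_{x'})$, and $a=\eta+o$. Let $\Delta$ be the lattice Laplacian and $\psi_r$ the kernel of $e^{r\Delta/4}$. At the origin,
$$\psi_r*\eta(t)=\psi_{r+Dt}*\eta(0)+\int_0^t\psi_{r+D(t-s)}*\Big[S+\frac D4\Delta o+\frac DKo\Big](s)\,ds+\mathcal M,\tag{5}$$
where $\mathcal M$ is a martingale term. We estimate the terms in turn.

Hopping contributes at most $\int(D/4)\sum_e(\nabla_e\psi_{r+Ds})^2ds\le\frac12\sum\psi_r^2$ to the variance of $\mathcal M$. The other transitions have bounded mean rates and contribute at most $C\sum\psi_r^2$. The initial term has mean $2\delta$ and variance at most $\sum\psi_r^2$. These variances vanish when $r\to\infty$ after the limit.

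The term containing $\Delta o$ has mean absolute value at most $K\int_0^t\sum_x|\Delta\psi_{r+Ds}(x)|\,ds$, which tends to zero with $1/D$. The desorption term is non-negative and has limiting mean $\kappa(t)$.

In the term containing $S$, we may replace $S$ by its average over any fixed box, since the kernel becomes flat on that scale. Take the limit and then let the box grow. By conditional independence and the consequence of (4) just noted, this average differs from $F(q,\bar s)$ by at most $Cm(s)+C\int_0^sm$ in the mean.

Thus $\rho$ and the limiting mean of $\eta_0$ both differ from $Q(t)=2\delta+\int_0^tF(q,\bar s)$ by at most $C\int_0^tm+\kappa(t)$ in the mean. With Lemma 1 we obtain, for almost every $t$,
$$m(t)+|Q(t)-q(t)|\le C\int_0^tm+C\kappa(t).\tag{6}$$

It remains to bound $\kappa$. Suppose that O$_2$ adsorbs at the origin while $B_r$ contains two CO molecules. By recurrence, both labels visit both O sites within time $\sqrt K/D$, except with a probability that vanishes as $K\to\infty$ at fixed $r$. The probability of O desorption in this time is at most $2/\sqrt K$. The probability that another O atom or a slow clock interferes vanishes in the limit. Outside these events both atoms react, for if one survived, both molecules would have reacted with the other.

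Finally, $\mu_s(\rho<\delta/2)\le2m(s)/\delta$, and for $\rho\ge\delta/2$ a large disc contains two CO molecules with high probability. Choosing first $r$ and then $K$ large gives $\kappa(t)\le\varepsilon+C\int_0^tm$ for any $\varepsilon>0$. By (6) and Gronwall's inequality, $m$, $\kappa$ and $Q-q$ vanish as $K\to\infty$. Lemma 1 and (4) complete the proof. ∎

For the O layer we need an auxiliary process $\zeta^K$, which contains no CO. In it, adsorption of CO at a vacancy launches an instantaneous random walk of $K$ steps that removes the first O atom it meets, if any. All other steps are unchanged. This process has finite range and bounded rates, so it too preserves ergodicity. Let $f_K(t)$ be its rate of unsuccessful walks per site.

**Lemma 3.** *Let the initial species be O, and suppose that the limit satisfies $q\le-\delta$ on $[0,T]$. Then $f_K(t)\to0$ as $K\to\infty$, and the limit of the model equals the limit of $\zeta^K$ as $K\to\infty$. In particular the CO coverage tends to zero, and the phases converge to the reduced process with $\theta=0$.*

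*Proof.* Modify the model by removing each CO molecule after its label has made $K$ steps. A molecule then lives for a time of order $K/D$ and stays within distance $K$ of its adsorption site.

Cut time into intervals so short that the $(2K+2)$-neighborhoods of the slow clocks ringing in one interval form only finite clusters. The evolution in a fixed region then involves finitely many slow rings, whose positions and times do not depend on $D$. With probability tending to one, they are separated from each other and from the ends of the intervals by more than the CO lifetimes. In that case the dynamics is that of $\zeta^K$. So the modified model converges locally to $\zeta^K$.

By Lemma 1, the means of a function $f$ in the original limit and in $\zeta^K$ differ by at most $\|f\|d_K(t)$, where $d_K(t)=C\int_0^tf_K$. Let $\Phi_r$ be the absolute difference between $q(t)$ and the average of $\eta$ over $B_r$. Then $\|\Phi_r\|\le2$, and $\Phi_r\ge\delta$ if $B_r$ contains no O. For any second cutoff $K'$,
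$$f_K(t)\le\varepsilon(r,K)+\delta^{-1}\big(E_{K'}\Phi_r+2d_K+2d_{K'}\big).$$
Here $\varepsilon(r,K)$ is the largest probability that a walk of $K$ steps misses a given point of $B_r$. It vanishes as $K\to\infty$ by recurrence. By ergodicity of $\zeta^{K'}$, $\lim_rE_{K'}\Phi_r\le d_{K'}$.

Let $K\to\infty$, then $r\to\infty$, then $K'\to\infty$. The function $\bar f=\limsup_Kf_K$ satisfies $\bar f(t)\le C\int_0^t\bar f$, and therefore vanishes. ∎

The constants in these two proofs diverge as $\delta\to0$, but the constant in Lemma 1 does not. This allows us to pass through $q=0$. Let $g=y-2(1-y)\bar s$ be the drift of $q$ on an empty surface.

**Lemma 4.** *In every limit from the clean surface, the phases follow the reduced process with $\theta=\max(q,0)$. Equation (3) holds where $q>0$, and $\dot q=g$ where $q=0$. Almost everywhere on $\{q\le0\}$,*
$$\dot q\ge0.02(1+q)-0.98\,b .\tag{7}$$

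*Proof.* Consider a copy of the model with *resets*. At a reset the adsorbate is replaced by an independent layer of density $2\delta$, consisting of CO if the limiting value of $g$ is non-negative and of O otherwise. The first reset occurs at time zero, and each later one when the limiting $|q|$ has fallen to $\delta$. By induction, Lemma 2 or Lemma 3 applies between resets. In particular $E|\eta_0|\to|q|$, so a reset costs at most $3\delta$ in the limit.

By (1), $|\dot q-g|\le C|q|$, and $g$ is Lipschitz in time. Just after a reset, $g$ does not point towards $q=0$. At a time $t$ after the reset we therefore have $|q|\ge2\delta e^{-Ct}-Ct^2$. Resets are thus at least $c\sqrt\delta$ apart, and their total cost up to time $T$ is at most $C\sqrt\delta$.

By Lemma 1, the copy with resets approaches the original model as $\delta\to0$. This proves the statement about the phases, using (4) for continuity in $\theta$. It also proves (3) where $q>0$, and $E|\eta_0|\to|q|$. Hence $|\dot q-g|\le C|q|$ holds for the original limit, which gives $\dot q=g$ at the zeros of $q$.

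Where $q\le0$ there is no CO, and the vacancy density is $1+q$. Then (7) follows from (1) and $E(s_{xx'}v_xv_{x'})\le\frac12(1+q)+b$. ∎

Inequality (7) removes the O layer once $b$ is small, provided that vacancies have not become rare. This needs proof, because O does not desorb and the O stage may last for a time that diverges as $\gamma\to0$. From now on constants do not depend on $\gamma$ or $T$.

**Lemma 5.** *For every $c_0>0$ there are $n_0,c_1>0$ with the following property. Suppose that, in a limit, $q>0$ at the start of an interval of length $T$, that $b\le1-c_0$ throughout it, and that $\gamma T^2\le c_1$. Then $1+q\ge n_0$ on the interval.*

*Proof.* It suffices to treat an O stage of the copy with resets, for small $\delta$. Such a stage begins inside the interval with an $\alpha$ coverage of at least $c_0/2$. We measure time from its beginning. By Lemma 3 we may use $\zeta^K$ and let $K\to\infty$.

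We show that vacancies survive inside a growing $\alpha$ island. For $t\ge t_*$, with $t_*$ a large constant, put
$$R=t^{2/3},\qquad w_x=R^{-2}\big(1+|x|^2/R^2\big)^{-3},\qquad Z=\sum_xw_xv_x,\qquad U=\sum_xw_x\sigma_x .$$
Then $\sum w_x\le C$ and $\dot w_x\ge-2w_x/t$. The Laplacian of $(1+|z|^2)^{-3}$ is $12(3|z|^2-1)(1+|z|^2)^{-5}$. By Taylor expansion, $\Delta w\ge0$ outside $B_R$ when $R$ is large.

Let $X$ be a simple random walk from $x$, let $H$ be the time at which it first meets O, and put $\bar w_x=E_xw_{X_H}$. We claim that for small $Z$,
$$\sum_xv_x\bar w_x\ge Z-CZ^{3/2}.\tag{8}$$
The disc $B_{4R}$ contains at most $CZR^2$ vacancies. Since $P(X_j=z)\le C/j$, a walk leaves any set of $n$ sites within $Cn$ steps with probability at least $1/2$, and hence in mean time at most $Cn$. Its mean square displacement before it leaves the vacancies of $B_{4R}$ is therefore at most $CZR^2$.

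For $x\in B_{2R}$, stop the walk when it meets O or reaches distance $R$ from $x$. This gives $|w_x-\bar w_x|\le CR^{-2}\sqrt Z$. These sites contribute at most $CZ^{3/2}$ to the error in (8).

For $x\notin B_{2R}$, the process $w_X$ is a submartingale until $X$ enters $B_R$. To enter before time $H$, the walk must make three successive displacements of length $R/4$ through the vacancies of $B_{2R}$. Each has conditional probability at most $CZ$. Hence $w_x-\bar w_x\le\min\{w_x,R^{-2}(CZ)^3\}$. The sum of this bound over $x$ is at most $CZ^2$, which proves (8).

CO adsorption therefore increases $Z$ at a mean rate of at least $y(Z-CZ^{3/2}-Y)$, where
$$Y=\sum_xv_xE_x[w_{X_H};H>K]$$
accounts for unsuccessful walks. By translation invariance $EY\le Cf_K$. Adsorption of O$_2$ decreases $Z$ at a mean rate of at most $(1-y)Z+CU$. Note that $y-(1-y)=0.02$.

Fix a small $z_0$ and a smooth non-decreasing function $\varphi$ that equals 0 below $z_0$ and 1 above $2z_0$. The jumps of $Z$ are at most $2R^{-2}$. For an upward jump $j$ use $\varphi(Z+j)-\varphi(Z)\ge(\varphi'(Z)-CR^{-2})^+j$, and for a downward jump use Taylor's formula. The drift of $\varphi(Z)$ is then at least
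$$\varphi'(Z)\,Z\big(0.02-C'\sqrt Z-2/t\big)-C\big(U+Y+R^{-2}\big),\tag{9}$$
where $C'$ comes from (8) and does not depend on $\varphi$. For small $z_0$ and large $t_*$ the first term is non-negative.

Let $\mathcal A$ be the event that the origin is initially $\alpha$, that $B_{R(t_*)}$ is initially vacant, and that no O$_2$ clock rings at its sites before $t_*$. Its probability is bounded below in terms of $c_0$ and $t_*$. On $\mathcal A$ we have $\varphi(Z(t_*))=1$.

In the absence of CO, the $\alpha$ phase advances along any fixed path at rate $V/4$. Follow it along a shortest path to a site with $|x|_1\le Vt/8$, and then wait there. It arrives by time $t$ except with probability $e^{-ct}$. It is hit by a $\beta$ nucleation on the way or while waiting with probability at most $\gamma t$. The remaining sites have total weight at most $C(R/t)^4$. Therefore $E(U\mid\mathcal A)\le C(\gamma t+t^{-4/3})$.

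Integrating (9) gives, for $t_*\le t\le T$,
$$E\big(\varphi(Z)\mid\mathcal A\big)\ge1-Ct_*^{-1/3}-C\gamma T^2-\frac{C}{P(\mathcal A)}\int_0^t f_K .$$
This exceeds $1/2$ if we choose $t_*$ large, then $c_1$ small, and let $K\to\infty$. Hence $Ev_0\ge cEZ\ge cz_0P(\mathcal A)/2$. Before $t_*$ the vacancy density is at least $e^{-t_*}/2$, because O$_2$ clocks ring at a site at total rate below one. ∎

The next lemma contains the constructive effect of the noise. Put $\tau=\gamma^{-1/3}$.

**Lemma 6.** *Let $\gamma$ be small. Suppose that in the reduced process $p\le3/8$ throughout an interval of length $t$. Then at its end $1-b\le Ce^{-ct/\tau}+\gamma t$, whatever the initial state. If instead $p\ge5/8$, the same bound holds for $b$.*

*Proof.* By symmetry consider $p\le3/8$. The process can be generated by two kinds of arrows on each oriented bond. At rate $Vp/4$ the head copies the tail. At rate $V(1-2p)/4$ the head becomes $\beta$ if the tail is $\beta$.

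Trace a path backwards in time from the origin. It must follow each arrow of the first kind that points at it, and it may follow those of the second kind. If it reaches a $\beta$ nucleation before meeting an $\alpha$ nucleation, the origin is $\beta$.

Divide the interval into slabs of duration $\tau$. On entering a slab, look for a $\beta$ nucleation in its more distant half, within distance $\varepsilon\tau$ of the path. The number of these is Poisson with mean of order $\gamma\varepsilon^2\tau^3=\varepsilon^2$. If there is one, take it as a target and follow only those optional arrows that lead towards it.

Each non-zero coordinate $X_i$ of the displacement from the target then moves inwards at rate $V(1-p)/4$ and outwards at rate $Vp/4$. For a small constant $\lambda>0$, after a backward time $s$,
$$Ee^{\lambda|X_i|}\le e^{\lambda\varepsilon\tau-cs}+C .$$
Fix $\varepsilon$ small. One time unit before reaching the time of the target, the path is then within a bounded distance of it with probability at least $1/2$. From there it hits the target with probability bounded below.

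Each slab thus succeeds with conditional probability at least $c$. The path is chosen independently of the $\alpha$ nucleations, so it meets one with probability at most $\gamma t$. ∎

We can now follow the cycle. Consider any limit, and put $u=1-q$ and $u_c=1/\sqrt2$. By Lemma 4,
$$\dot b=\gamma(1-2b)+\tfrac12V\chi(1-2p),\qquad p=\min(u,1)^2 .\tag{10}$$
So $\beta$ is favored for $u<u_c$ and $\alpha$ for $u>u_c$. The identity $\bar s=(1+b)/2-(3/4-1/\sqrt2)\chi$ gives
$$\max\{0.5+0.414\,b,\ 1-0.586(1-b)\}\le\bar s\le(1+b)/2 .\tag{11}$$
For $u<1$, equation (3) reads $\dot u=0.98\,\bar s u^2-0.61u+0.1$. Define
$$z_\downarrow(u)=\frac{0.61u-0.1}{0.49u^2}-1,\qquad z_\uparrow(u)=\frac{1-z_\downarrow(u)}{1.172}.$$
On $[0.4,1]$ the first function decreases and the second increases. By (11),
$$-\dot u\ge0.49\,u^2[z_\downarrow(u)-b],\qquad \dot u\ge0.574\,u^2[z_\uparrow(u)-(1-b)],\tag{12}$$
the second inequality being used only when its bracket is positive.

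We must exclude that the phases respond so quickly that a switch of the adsorbate is aborted. Consider a stretch from $u_1$ to $u_2$ directed away from $u_c$. For a downward stretch put $z=b$ and $\Lambda=0.49$. For an upward stretch put $z=1-b$ and $\Lambda=0.574$. Let $z_*$ be a lower bound on the stretch for $z_\downarrow$ or $z_\uparrow$, respectively, and let $h(u)=2u+1/u$. Suppose that $z\le z_1$ initially, that $z_1<z_2<z_*$, and that
$$z_*\ln\frac{z_2}{z_1}-(z_2-z_1)>\frac{h(u_2)-h(u_1)}{\Lambda}.\tag{13}$$
Then for small $\gamma$ the stretch is traversed in bounded time with $z\le z_2$.

To see this, let $\hat z$ be the running maximum of $\max(z,z_1)$. While $\hat z\le z_2$, (12) moves $u$ forwards at a speed of at least $\Lambda u^2(z_*-\hat z)$, so the time is bounded. By (10) and $V\le1$, $\hat z$ grows at a rate of at most $\gamma+|1-2u^2|\hat z$. Hence $z_*\ln\hat z-\hat z-h(u)/\Lambda$ grows at a rate of at most $\gamma z_*/z_1$. For small $\gamma$, (13) prevents $\hat z$ from reaching $z_2$ on the stretch.

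The table lists six such stretches. The left side of (13) is rounded down and the right side up.

| $u_1\to u_2$ | $z_*$ | $z_1$ | $z_2$ | left side | right side |
|---|---|---|---|---|---|
| $u_c\to0.6$ | 0.35 | 0.05 | 0.066 | 0.081 | 0.079 |
| $0.6\to0.5$ | 0.50 | 0.066 | 0.13 | 0.274 | 0.273 |
| $0.5\to0.45$ | 0.67 | 0.13 | 0.22 | 0.262 | 0.250 |
| $0.45\to0.4$ | 0.75 | 0.22 | 0.70 | 0.388 | 0.363 |
| $u_c\to0.85$ | 0.55 | 0.17 | 0.22 | 0.091 | 0.084 |
| $0.85\to1$ | 0.69 | 0.22 | 0.40 | 0.232 | 0.216 |

*Proof of (b).* We take $\gamma$ small throughout. Note that $\gamma\tau$ and $\gamma\tau^2$ both vanish with $\gamma$. From the clean surface, $b\le\gamma t$ as long as $u\ge u_c$. By (7), (12) and $z_\downarrow(1)>0.04$, the system reaches $u=u_c$ in bounded time with $b\le0.05$. We show that it returns to such a state within time $C\tau$, through four stages.

(I) By the first four rows of the table, $u$ falls to 0.4 in bounded time.

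(II) Until $u$ returns to 0.5 we have $p\le1/4$. By (11), whenever $1-b\le0.05$ and $u<1$,
$$\dot u\ge0.95u^2-0.61u+0.1\ge0.002 .\tag{14}$$
Lemma 6 and (14) force the return within time $C\tau$. On the way, $u$ passes 0.4 with $\dot u\ge0$. There (12) gives $b\ge z_\downarrow(0.4)>0.836$, and we take this moment as the next odd time $t_j$. While $u\le u_c$ we have $\dot b\ge-\gamma$, so $1-b$ stays below 0.17. Since $z_\uparrow>0.27$ for $u\ge0.5$, $u$ rises on to $u_c$ in bounded time.

(III) By the last two rows, $u$ reaches 1 in bounded time with $b\ge0.6$. During stages (I)–(III), (14) prevents $1-b$ from staying below 0.05 for longer than 500 time units. By (2), $1-b$ decays at a relative rate of at most 2. Hence $1-b\ge2c_0$, where $c_0>0$ is an absolute constant.

(IV) At this point $g<0$, so an O layer forms. Until $u$ falls to 0.8 we have $p\ge0.64$ and $\dot b\le\gamma$. Apply Lemma 5 from just before the formation of the layer. It gives $1+q\ge n_0$ for as long as this stage lasts, up to any fixed multiple of $\tau$.

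By Lemma 6, $b\le n_0/100$ after a sufficiently large fixed multiple of $\tau$, and this bound persists for any further bounded time within the stage. Then $\dot q\ge0.01n_0$ for $q\le0$ by (7), and $-\dot u\ge0.009$ for $0.8\le u<1$ by (12). So $u$ reaches 0.8 within time $C\tau$.

At the last preceding zero of $q$ we have $g\ge0$. By (11) this means $b<0.0493$, and we take this moment as the next even time $t_j$. Afterwards $\dot b\le\gamma$ keeps $b$ below 0.05. Since $z_\downarrow>0.23$ for $u_c\le u\le0.8$, $u$ reaches $u_c$ in bounded time. This closes the cycle.

The constants are the same for every cycle and every limit. If (b) failed for some $N$, it would fail along a sequence $D,L\to\infty$. A subsequence would converge uniformly on $[0,2NC\tau]$ to a limit with the strict inequalities just proved, which is a contradiction. ∎

*Proof of (a) and (c).* A phase travels only along time-ordered chains of propagation clocks. The mean number of chains of $n$ steps ending at the origin within time $t$ is $(Vt)^n/n!$. So the mean number of sites connected to the origin is at most $C(1+t)^2$. The origin can be $\beta$ only if one of these sites has nucleated, which gives the first bound in (c). The other two follow by integrating (2).

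The same count shows that correlations of the reduced process are summable, uniformly in $\theta$ and in $t\le T$. A large fixed window therefore has mean deviation below $\varepsilon/3$ in every limit. By Lemma 4 and the subsequence argument above, its mean deviation in the model is below $\varepsilon/2$ for all large $D$ and $L$. Any much larger window can be tiled by copies of this one, up to a small fraction of its area. This gives (a). ∎

Weak nucleation thus generates macroscopic oscillations in this reaction model on lattices of any large size. Diffusion keeps the surface homogeneous, the different sticking coefficients provide the hysteresis, and the noise bounds the time of each transformation independently of the islands left by earlier cycles. It remains open whether the cycles converge to a periodic orbit, and how their number grows with $D$ on the infinite lattice.

---

[1] R. Benzi, A. Sutera and A. Vulpiani, J. Phys. A **14**, L453 (1981).

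[2] L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[3] G. Hu, T. Ditzinger, C. Z. Ning and H. Haken, Phys. Rev. Lett. **71**, 807 (1993).

[4] M. Scheutzow, Stochastic Process. Appl. **20**, 323 (1985).

[5] E. Luçon and C. Poquet, arXiv:1802.06410; E. Marini, L. Andreis, F. Collet and M. Formentin, arXiv:2209.08829.

[6] B. Jahnel and C. Külske, Ann. Appl. Probab. **24**, 2595 (2014); B. Jahnel and J. Köppl, Ann. Henri Poincaré (2025), doi:10.1007/s00023-025-01624-5.

[7] R. Cerf, P. Dai Pra, M. Formentin and D. Tovazzi, arXiv:2002.08244.

[8] O. Kortlüke, V. N. Kuzovkov and W. von Niessen, Phys. Rev. Lett. **83**, 3089 (1999).

[9] R. M. Ziff, E. Gulari and Y. Barshad, Phys. Rev. Lett. **56**, 2553 (1986).

[10] O. Kortlüke, V. N. Kuzovkov and W. von Niessen, J. Chem. Phys. **110**, 11523 (1999); Phys. Rev. E **66**, 036139 (2002); V. N. Kuzovkov, O. Kortlüke and W. von Niessen, Phys. Rev. Lett. **83**, 1636 (1999).

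[11] R. Salazar, A. P. J. Jansen and V. N. Kuzovkov, arXiv:cond-mat/0210699.

[12] G. Grinstein, D. Mukamel, R. Seidin and C. H. Bennett, Phys. Rev. Lett. **70**, 3607 (1993); X. Wu and M. Yang, arXiv:2601.22840.

[13] A. De Masi, P. A. Ferrari and J. L. Lebowitz, J. Stat. Phys. **44**, 589 (1986); R. Durrett and G. Swindle, Probab. Theory Relat. Fields **98**, 489 (1994).

[14] M. Tammaro, M. Sabella and J. W. Evans, J. Chem. Phys. **103**, 10277 (1995).

[15] T. Funaki, Ann. Inst. H. Poincaré Probab. Statist. **35**, 573 (1999); A. De Masi, T. Funaki, E. Presutti and M. E. Vares, arXiv:1903.09172.

[16] A. N. Kolmogorov, Izv. Akad. Nauk SSSR Ser. Mat. **1**, 355 (1937); M. Avrami, J. Chem. Phys. **7**, 1103 (1939).

[17] M. G. Crandall and L. Tartar, Proc. Amer. Math. Soc. **78**, 385 (1980).

[18] T. Williams and R. Bjerknes, Nature **236**, 19 (1972); M. Bramson and D. Griffeath, Ann. Probab. **9**, 173 (1981).

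[19] T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985).
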